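# Eigenstate thermalization in random Liouvillians with finitely many jump operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari, Savona and Minganti conjectured that local superoperators obey an eigenstate thermalization hypothesis (ETH) within thin stripes of a chaotic Liouvillian spectrum. We prove the predicted scaling and Gaussian fluctuations for their random Liouvillian ensemble, for any fixed number of jump operators above a size-independent threshold. No stripe is needed: the result holds for all pairs of bulk eigenoperators simultaneously. For measurement superoperators we compute the variance, which lies asymptotically between $1/\mathcal D$ and $2/\mathcal D$, with $\mathcal D$ the dimension of Liouville space. The main step is a bound on the singular values of every bulk eigenoperator that is optimal in $\mathcal D$. We also derive the spectral density in the limit of many jump operators, and show that the bulk contains almost all eigenvalues.

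## Introduction

An isolated quantum system can act as its own bath. The ETH explains this through the structure of its eigenstates: matrix elements of local observables consist of a smooth diagonal part and small random fluctuations [1].

For open systems, Ferrari, Savona and Minganti proposed that local *superoperators* behave similarly between right eigenoperators of the Liouvillian [2]. Related Ansätze concern overlaps of eigenoperators with states and observables [3], and later studies examine operator size and entanglement [4]. The evidence for these statistical laws is numerical or rests on treating eigenoperators as random vectors.

Rigorous delocalization and Gaussian statistics are known for non-Hermitian matrices with independent entries [5], and resolvent estimates are known for a Hermitian tensor-product model [6]. They do not apply to a Liouvillian. On a Hilbert space of dimension $D$, with $r$ jump operators, its $D^4$ entries are determined by only $O(rD^2)$ parameters. Is so little randomness enough for ETH?

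Here we show that it is, once $r$ exceeds a constant. To our knowledge, this is the first proof of the conjectured scaling for a Lindblad generator with a fixed number of dissipative channels.

## Thermalization in open quantum systems

Write $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ for the trace, Hilbert–Schmidt and operator norms. Let $\langle A|B\rangle=\operatorname{Tr}A^\dagger B$, $\operatorname{tr}=\operatorname{Tr}/D$ and $\mathcal D=D^2$. For $\mathcal L\eta_\alpha=\lambda_\alpha\eta_\alpha$ with $\|\eta_\alpha\|_2=1$, set $\mathcal O_{\alpha\beta}=\langle\eta_\alpha|\mathcal O\eta_\beta\rangle$. The conjecture of Ref. [2] is that, among eigenvalues with nearly equal real part,

$$\mathcal O_{\alpha\beta}=\overline{\mathcal O}\,\delta_{\alpha\beta}+e^{-S/2}f\,R_{\alpha\beta}.\tag{1}$$

Here $\overline{\mathcal O}$ and $f$ are smooth in the eigenvalues, $R_{\alpha\beta}$ is Gaussian, and the entropic factor is $e^{S}\sim\mathcal D$.

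We study

$$\mathcal L\rho=-ih[H,\rho]+\frac1{\sqrt r}\sum_{j=1}^r\Big(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\Big),\tag{2}$$

with fixed $h\ge0$. The matrix $H$ is drawn from the Gaussian unitary ensemble and the $L_j$ from the complex Ginibre ensemble, independently and with entries of variance $1/D$.

Up to the unit of time, and after removing the traces of the $L_j$, this is the ensemble of Ref. [7] tested in Ref. [2], with $h\propto g_{\rm eff}^{-2}$. For $h>0$, both theorems below also hold with the traces removed.

## The spectral bulk and its eigenoperators

Shifting the spectrum gives

$$(\mathcal L+\sqrt r)\rho=\mathcal X\rho+K\rho+\rho K^\dagger,\qquad \mathcal X\rho=r^{-1/2}\sum_jL_j\rho L_j^\dagger,$$

where $K=-ihH-\Sigma/2$ and $\Sigma=r^{-1/2}\sum_j(L_j^\dagger L_j-1)$.

As $D\to\infty$ and then $r\to\infty$, the joint moments of $K,K^\dagger$ tend to those of $\mathsf k=-ih\mathsf s_1-\mathsf s_2/2$ and its adjoint, where $\mathsf s_1,\mathsf s_2$ are free standard semicircular variables [8]. Let $\mathsf a=\mathsf k\otimes1+1\otimes\mathsf k^\dagger$, let $\tau$ be the product trace, and define

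$$\phi(z,u)=\tau\big[(|\mathsf a-z|^2+u^2)^{-1}\big],\qquad \mathcal B=\{z:\phi(z,0^+)>1\}.$$

We call the bounded open set $\mathcal B$ the *bulk*. On it, define $u(z)>0$ by $\phi(z,u(z))=1$, and put

$$\varrho(z)=\frac1{4\pi}\Delta_z\Big[\tau\log\big(|\mathsf a-z|^2+u(z)^2\big)-u(z)^2\Big].\tag{3}$$

These are the known domain and density for the free sum of $\mathsf a$ and a circular element [9]. Below, "with high probability" means with probability tending to one as $D\to\infty$ at fixed $r$.

**Theorem 1.**

(a) *For every compact $\mathcal C\subset\mathcal B$ there are constants $C,r_0$ such that, for $r\ge r_0$ and with high probability, every right or left eigenoperator with $\lambda+\sqrt r\in\mathcal C$ satisfies*

$$\|\eta\|_\infty^2\le\frac{Cr^{3/4}}{D}\,\|\eta\|_2^2.\tag{4}$$

(b) *The function $\varrho$ is a probability density on $\mathcal B$. For bounded continuous $\varphi$, $\delta>0$ and $r\ge r_0(h,\varphi,\delta)$, with high probability*

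$$\Big|\frac1{\mathcal D}\sum_\alpha\varphi(\lambda_\alpha+\sqrt r)-\int_{\mathcal B}\varphi\varrho\Big|\le\delta .$$

Since always $\|\eta\|_\infty^2\ge\|\eta\|_2^2/D$, the dependence on $D$ in (4) is optimal. By (b), for large $r$ the set $\mathcal C$ can be chosen to contain any prescribed fraction less than one of the eigenvalues.

Part (b) also justifies, in this order of limits, the replacement of $\mathcal X$ by an independent Ginibre matrix. That replacement was used to predict the lemon-shaped spectrum at $h=0$ [10] and its deformation at $h>0$ [11]. For instance, at $h=1/2$ a geometric expansion gives $\phi(z,0)=(|z|^4-2|z|^2)^{-1/2}$ for $|z|^2>2$. This reproduces the radius $\sqrt{1+\sqrt2}$ of Ref. [11].

## ETH theorem and physical interpretation

We consider superoperators $\mathcal O\rho=\sum_{k=1}^nA_k\rho B_k$, with deterministic $A_k,B_k$, and with $n$ and all operator norms bounded independently of $D$. This includes every fixed superoperator acting on a fixed number of qubits.

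Conjugating $H$ and all $L_j$ by an independent Haar unitary $U$ preserves the ensemble. We may therefore draw a sample first and its orientation $U$ second, and we write $\mathbb P_U,\mathbb E_U$ for the second step. The link between rotational invariance and ETH is discussed in Ref. [12].

**Theorem 2.** *Fix $\mathcal C$ and $r\ge r_0$ as in Theorem 1(a), and take any sample obeying (4). For pairs with $\lambda_\alpha+\sqrt r,\ \lambda_\beta+\sqrt r\in\mathcal C$, write*

$$\mathcal O_{\alpha\beta}=\frac{\operatorname{Tr}\mathcal O}{\mathcal D}\,\langle\eta_\alpha|\eta_\beta\rangle+\frac{Z_{\alpha\beta}}{\sqrt{\mathcal D}}.\tag{5}$$

*Then, with constants independent of $D$, of the sample and of the pair:*

(a) *$\mathbb P_U(|Z_{\alpha\beta}|>t)\le Ce^{-t^2/C}$. In particular, $\max_{\alpha,\beta}|Z_{\alpha\beta}|\le C\sqrt{\log\mathcal D}$ with high probability.*

(b) *Under $\mathbb P_U$, any fixed number of the $Z_{\alpha\beta}$ are asymptotically jointly Gaussian and centered. That is, their means and all cumulants of order at least three tend to zero uniformly.*

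The overlap in (5) replaces the Kronecker symbol of (1), as in the non-Hermitian Ansatz of Ref. [13]. The smooth part is the infinite-temperature value in Liouville space, whatever the decay rates. Thus no individual bulk mode can be distinguished from another by the expectation value of a given local superoperator, beyond an error $\sqrt{\log\mathcal D/\mathcal D}$.

We now specialize to the two probes of Ref. [2]. Let $O=O^\dagger$ be bounded, with $\operatorname{tr}O=0$ and $\operatorname{tr}O^2=1$, such as a single-site Pauli matrix. The first term of (5) vanishes for both probes.

## Example I: measurement superoperator

For $\mathcal O^{\rm m}\rho=O\rho O$ we obtain

$$\mathbb E_U|\mathcal O^{\rm m}_{\alpha\beta}|^2=\frac{1+|\operatorname{Tr}\eta_\alpha\eta_\beta|^2+o(1)}{\mathcal D}.\tag{6}$$

Because $|\operatorname{Tr}\eta_\alpha\eta_\beta|\le1$, this proves the $1/\mathcal D$ law from above and from below, on and off the diagonal. The second term is the squared overlap of $\eta_\beta$ with $\eta_\alpha^\dagger$, the eigenoperator at $\lambda_\alpha^*$.

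## Example II: coherent superoperator

For $\mathcal O^{\rm coh}\rho=[O,\rho]$,

$$\mathbb E_U|\mathcal O^{\rm coh}_{\alpha\beta}|^2=\frac{D}{D^2-1}\big\|[\eta_\beta,\eta_\alpha^\dagger]\big\|_2^2\le\frac{Cr^{3/4}}{\mathcal D}.\tag{7}$$

This example shows why unitary invariance alone is insufficient. A closed system with a random Hamiltonian is equally invariant, but its eigenoperators have rank one. The identity in (7) then gives a diagonal variance of about $2/\sqrt{\mathcal D}$. The faster decay is an effect of the quantum jumps, expressed by (4).

## Discussion and conclusions

A finite number of random jump operators suffices to spread every bulk eigenoperator over order $D$ singular values. The size and Gaussian law of the ETH fluctuations follow.

The proof uses Girko's Hermitization and the continuity method for resolvents [14]. Its use of local resampling, with $1/r$ as a fixed small parameter, is inspired by work on regular graphs of large fixed degree [15]. The additional difficulty here is that (4) concerns all directions in Hilbert space, rather than the vectors of one basis.

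Several parts of the conjecture remain open:

- Our threshold $r_0$ is large and not explicit, so the value $r=6$ simulated in Ref. [2] is not covered.
- Gaussianity is proved conditionally on the sample. We have not shown that the bounded prefactors in (6) and (7) converge to smooth functions of the eigenvalues, nor bounded (7) from below.
- Spatially local models, including the spin chain of Ref. [2], are outside the argument.

---

# Supplementary Information

## I. Hermitization and Gaussian estimates

Fix $E,\Lambda\ge1$ and consider

$$|z|\le E,\qquad \epsilon_0:=r^{3/4}/D\le\epsilon\le E .$$

In Secs. I–IV, constants may depend on $h,E,\Lambda,\mathcal C$, but not on $r,D,z,\epsilon$. We take $r$ large and $D\ge D_0(r)$.

Put $Y=\mathcal L+\sqrt r-z=\mathcal X+\mathcal A$, where $\mathcal Av=Kv+vK^\dagger-zv$. For a superoperator $T$, define $\hat T(v_1,v_2)=(Tv_2,T^\dagger v_1)$. A pair of matrices has the norms of the corresponding block-diagonal matrix, and matrices multiply pairs componentwise. The letter $c$ denotes a pair with $\|c\|_1\le1$.

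Let $\langle\cdot\rangle$ be the normalized trace on the space of pairs, and set

$$G=(\hat Y-i\epsilon)^{-1}=J+ig,\qquad g=\frac{\epsilon}{\hat Y^2+\epsilon^2},\qquad m=\langle g\rangle .$$

The operator $J$ is Hermitian and block off-diagonal. The operator $g\ge0$ is block diagonal, and both of its blocks have normalized trace $m$.

The norm $\|T\|_{1\to\infty}=\sup_{c,c'}|\langle c'|Tc\rangle|$ is invariant under adjoints and bounds $|\langle T\rangle|$. If $\|G\|_{1\to\infty}\le\Lambda$, the identity $G^\dagger G=GG^\dagger=g/\epsilon$ and duality give

$$\|Gc\|_2^2=\|G^\dagger c\|_2^2\le\Lambda/\epsilon,\qquad \|Gv\|_\infty^2\le\Lambda\|v\|_2^2/\epsilon.\tag{S1}$$

Let $\tilde\Sigma=r^{-1/2}\sum_j(L_jL_j^\dagger-1)$. By the standard bounds on singular values of Gaussian matrices [16], the event

$$\mathcal N=\{\|H\|_\infty\le3,\ \ \max_j\|L_j\|_\infty\le3,\ \ \|\Sigma\|_\infty\le8,\ \ \|\tilde\Sigma\|_\infty\le8\}$$

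has high probability. On $\mathcal N$, the map $\hat{\mathcal A}$ is bounded by a constant in each of the three matrix norms.

Write $X\prec t$ if $(\mathbb E|X|^{qD})^{1/qD}\le C_qt$ for every fixed $q\ge1$. We use three rules.

**(R1)** These bounds can be added and multiplied, by the Minkowski and Hölder inequalities. Also, $X\prec t$ implies $\mathbb P(|X|>Mt)\le(C/M)^D$.

**(R2)** A uniform bound on a random seminorm extends to its supremum over unit vectors, or over $c$. Indeed, the extreme points of $\{\|c\|_1\le1\}$ have rank one. The supremum is therefore at most twice the maximum over a net of $e^{CD}$ points, which costs a constant factor in $L^{qD}$.

**(R3)** Let $\Xi$ have independent centered complex Gaussian entries of variance $1/D$. If $|\nabla X(\Xi)|\prec t$, then $X-\mathbb E_\Xi X\prec t$. This follows from the Maurey–Pisier inequality $\|X-\mathbb EX\|_{L^p}\le C\sqrt{p/D}\,\|\nabla X\|_{L^p}$ [17].

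For a matrix $\Xi$ with $D$ rows, define

$$N_\Xi(v)=r^{-1/2}\big(\|\Xi^\dagger v\|_2+\|v\Xi\|_2\big).$$

**Lemma 1.** *Let $\Xi$ be a $D\times s$ Gaussian matrix as in (R3). Let $T$ be a resolvent of the above form, or its adjoint, independent of $\Xi$ and set to zero unless $\|T\|_{1\to\infty}\le2\Lambda$. Then*

$$\sup_cN_\Xi(Tc)\prec r^{-1/2}\big(1+s^{1/2}r^{-3/8}\big).$$

*Proof.* By (S1), $\mathbb E\|\Xi^\dagger Tc\|_2^2\le2\Lambda s/(D\epsilon)\le2\Lambda sr^{-3/4}$. As a function of $\Xi$, this norm has Lipschitz constant at most $\sqrt2\|Tc\|_\infty\le C$. The same holds for $\|(Tc)\Xi\|_2$. Apply (R3) and (R2). ∎

## II. The self-consistent equation

**Proposition 2.** *With high probability, simultaneously for all $z,\epsilon$ in the above range,*

$$\|G\|_{1\to\infty}\le\Lambda-1\quad\Longrightarrow\quad\|G(\hat{\mathcal X}+im)\|_{1\to\infty}\le Cr^{-1/24}.$$

*Proof.* Exchanging the two components of a pair replaces $Y$ by $Y^\dagger$. In terms of $L_j^\dagger,-H,z^*$, this is the same model with $\tilde\Sigma$ in place of $\Sigma$. We treat both models, so it suffices to test on pairs $(0,b)$.

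Fix $z,\epsilon$, and let $\mathcal E=\mathcal N\cap\{\|G\|_{1\to\infty}\le\Lambda\}$. For a unit vector $x$, put $\Xi(x)=(L_1x,\dots,L_rx)$ and $Q=1-xx^\dagger$.

*Step 1: the vectors $L_jx$ see little of the resolvent.* We claim that

$$\nu:=\sup_{x,c}\big[N_{\Xi(x)}(Gc)+N_{\Xi(x)}(G^\dagger c)\big]\quad\text{satisfies}\quad1_{\mathcal E}\,\nu\prec r^{-1/6}.\tag{S2}$$

Fix $x$ and split the indices $j$ into at most $Cr^{2/3}$ groups of size at most $r^{1/3}$. For one group $I$, replace $L_j$ by $L_jQ$ for $j\in I$. This defines $Y^0$ and $G^0$, independent of $\Xi_I=(L_jx)_{j\in I}$.

On $\mathcal N$, each modified $L_j$ changes by a bounded rank-one matrix. Hence $V_0=\hat Y-\hat Y^0$ obeys

$$\|V_0v\|_1\le C|I|r^{-1/2}\|v\|_\infty\le Cr^{-1/6}\|v\|_\infty .$$

On $\mathcal E$ we therefore have $\|V_0G\|_{1\to1}\le1/2$. The identity $G=G^0(1-V_0G)$ then shows that $\|G^0\|_{1\to\infty}\le2\Lambda$, and that $Gc=G^0\tilde c$ with $\|\tilde c\|_1\le2$.

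Lemma 1 gives $1_{\mathcal E}\sup_cN_{\Xi_I}(Gc)\prec r^{-1/2}$, and likewise for $G^\dagger$. Summing squares over the groups and applying (R2) to $x$ proves (S2).

Consequently, for a suitable constant $C$, the event $\mathcal G=\mathcal E\cap\{\nu\le Cr^{-1/6}\}$ satisfies $\mathbb P(\mathcal E\setminus\mathcal G)\le e^{-D}$.

*Step 2: resampling.* Fix $x$, and write $b=xx^\dagger$, $\mathbf b=(0,b)$ and $\Xi=\Xi(x)$. Keep $H$ and all $L_jQ$, and replace $\Xi$ by an independent copy $\Xi'$. Primes refer to the resulting model.

The estimates in Steps 2–4 are asserted on $\mathcal G\cap\mathcal G'$. When integrating over $\Xi$ we retain only the indicator of $\mathcal G'$, which is independent of $\Xi$, and conversely for $\Xi'$.

Set $V=\hat Y-\hat Y'$ and

$$w=G'\hat{\mathcal X}\mathbf b=r^{-1/2}G'(\Xi\Xi^\dagger,0).$$

The resolvent identity reads

$$G\hat{\mathcal X}\mathbf b=w-GVw.\tag{S3}$$

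We first bound $w$. Since $Y'1=\sqrt r\,1+B$ with $\|B\|_\infty\le C$, we have $\sqrt r\,G'(1,0)=(0,1)+G'(-B,i\epsilon1)$. By (S1) and $\|G'\|_{2\to2}\le1/\epsilon$,

$$\frac{\sqrt r}{D}\|G'(1,0)\|_\infty\le Cr^{-3/8},\qquad\frac{r\epsilon}{D^2}\|G'(1,0)\|_2^2\le Cr^{-3/4}.\tag{S4}$$

The first quantity is $\|\mathbb E_\Xi w\|_\infty$. The gradient of $\langle c|w\rangle$ in $\Xi$ is at most $N_\Xi(G'^\dagger c)$, which is $\prec r^{-3/8}$ by Lemma 1. Rules (R3) and (R2) give

$$\|w\|_\infty\prec r^{-3/8}.\tag{S5}$$

*Step 3: negligible terms.* Let $\delta\Sigma$ be the change in $\Sigma$, or in $\tilde\Sigma$ for the second model. Then

$$Vw=\big((\mathcal X-\mathcal X')w_2,0\big)-\tfrac12\big(\{\delta\Sigma,w_2\},\{\delta\Sigma,w_1\}\big)+(0,\zeta),\qquad\zeta=(\mathcal X-\mathcal X')^\dagger w_1 .$$

Expanding the first term gives

$$(\mathcal X-\mathcal X')w_2=r^{-1/2}\big[(\Xi-\Xi')P+\tilde P(\Xi-\Xi')^\dagger\big],$$

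where $P$ has rows $x^\dagger w_2L_j^\dagger$ and $\tilde P$ has columns $L_j'w_2x$. Both have Hilbert–Schmidt norm at most $3\sqrt r\|w\|_\infty$. The contribution of this term to $\langle c|GVw\rangle$ is thus at most

$$C\sqrt r\,\|w\|_\infty\big[N_\Xi(G^\dagger c)+N_{\Xi'}(G^\dagger c)\big]\prec r^{1/2-3/8-1/6}=r^{-1/24},\tag{S6}$$

uniformly in $c$. We used the definition of $\mathcal G$ for $N_\Xi$, and Lemma 1 for $N_{\Xi'}$, since $\Xi'$ is independent of $G$.

In the second model, $\delta\Sigma=r^{-1/2}(\Xi\Xi^\dagger-\Xi'\Xi'^\dagger)$. The anticommutators are then sums of terms of the kind just treated, and (S6) bounds them too.

In the first model, $Q\,\delta\Sigma\,Q=0$. Hence $\delta\Sigma$ has rank at most two and norm at most $16$. The anticommutators have trace norm at most $C\|w\|_\infty$ and contribute $\prec r^{-3/8}$.

*Step 4: the main term.* We show that

$$\|\zeta-im'b\|_1\prec r^{-1/6}.\tag{S7}$$

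Since $Q\zeta Q=0$, by (R2) it suffices to test against $f=xx^\dagger$, $xe^\dagger$ and $ex^\dagger$, for a fixed unit vector $e\perp x$.

The second component of $(\hat Y'-i\epsilon)w=\hat{\mathcal X}\mathbf b$ is $Y'^\dagger w_1=i\epsilon w_2$. Therefore $\|\mathcal X'^\dagger w_1\|_\infty\le C\|w\|_\infty$, and it remains to estimate

$$F_f=\langle\mathcal Xf|w_1\rangle=\langle\mathcal Xf|T\mathcal Xb\rangle,\qquad T=G'_{11}=-T^\dagger .$$

For $f=b$, Wick's rule and (S4) give

$$\mathbb E_\Xi F_b=\frac{\operatorname{Tr}T}{D^2}+\frac r{D^2}\langle1|T1\rangle=im'+O(r^{-3/4}).$$

For the other two choices, $\mathcal Xf$ equals $r^{-1/2}\Xi W^\dagger$ or $r^{-1/2}W\Xi^\dagger$, where $W=(L_j'e)_j$ is independent of $\Xi$. Then $F_f$ is odd in $\Xi$ and has mean zero.

To control the fluctuations, we note that $\|T\mathcal Xf\|_\infty\prec r^{-1/6}$ in all three cases. For $f=b$ this is (S5). Otherwise, each matrix element of $T\mathcal Xf$ between unit vectors is a centered linear function of $\Xi$. Its gradient is at most $\sup_cN_W(G'^\dagger c)\le\nu'$, so (R3) and (R2) apply.

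Differentiating the two factors of $F_f$ now gives

$$|\nabla F_f|\le Cr^{-1/2}\big(\|\Xi\|_2+\|W\|_2\big)\big(\|T\mathcal Xf\|_\infty+\|w\|_\infty\big)\prec r^{-1/6}.$$

Rule (R3) proves (S7).

We may also replace $m'$ by $m$. The operator $V$ is a sum of $O(rD)$ terms $r^{-1/2}|v\rangle\langle\tilde v|$ with $\|v\|_1,\|\tilde v\|_1\le C$. By (S1),

$$|m-m'|=|\langle GVG'\rangle|\le\frac{C\sqrt r}{D\epsilon}\le Cr^{-1/4}.\tag{S8}$$

*Step 5: removing the copy.* Equations (S3)–(S8) yield

$$1_{\mathcal G\cap\mathcal G'}\|G(\hat{\mathcal X}+im)\mathbf b\|_\infty\prec r^{-1/24}.$$

Let $\mathcal F\subset\mathcal G$ be the event that this norm exceeds $Mr^{-1/24}$. Given $H$ and the $L_jQ$, the two models are independent and identically distributed. Jensen's inequality and (R1) give

$$\mathbb P(\mathcal F)^2\le\mathbb P(\mathcal F\cap\mathcal F')\le\mathbb P(\mathcal F\cap\mathcal G')\le(C/M)^D .$$

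For a large constant $M$, this survives a union bound over a $1/4$-net of vectors $x$ and a grid of mesh $D^{-5}$ in $(z,\epsilon)$. Linearity and polarization extend the bound from the projectors $xx^\dagger$ in the net to all $b$ with $\|b\|_1\le1$. Finally, both norms in the proposition are $D^4$-Lipschitz in $(z,\epsilon)$, so the implication extends from the grid to the whole range. ∎

## III. Singular values of the eigenoperators

We prove Theorem 1(a). Here and in Sec. IV, $o_r(1)$ is a quantity bounded, with high probability, by a number that vanishes as $r\to\infty$.

By compactness, choose $\kappa\in(0,1)$ with $\phi(z,\kappa)\ge1+\kappa$ on $\mathcal C$. Take $E\ge\max_{\mathcal C}|z|$ and $\Lambda=1+4/\kappa$, and write $u=\epsilon+m$ and $\delta=r^{-1/24}$. Suppose that

$$u\ge\kappa,\qquad\|G\|_{1\to\infty}\le4/\kappa.\tag{S9}$$

Proposition 2 and $G(\hat Y-i\epsilon)=1$ give $G(\hat{\mathcal A}-iu)=1+O(\delta)$, with errors in the $1\to\infty$ norm. The diagonal and off-diagonal blocks are

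$$J\hat{\mathcal A}+ug=1+O(\delta),\qquad g\hat{\mathcal A}=uJ+O(\delta).$$

Multiply the second equation and its adjoint on the right by $\hat{\mathcal A}$, and use the first. This gives

$$g(\hat{\mathcal A}^2+u^2)=u+O(\delta),\qquad\hat{\mathcal A}g\hat{\mathcal A}+u^2g=u+O(\delta).\tag{S10}$$

Both terms on the left of the last equation are positive. Hence $\langle c|gc\rangle\le1/u+C\delta$ and $\langle\hat{\mathcal A}c|g\hat{\mathcal A}c\rangle\le u+C\delta$. The Cauchy–Schwarz inequality gives $\|g\hat{\mathcal A}\|_{1\to\infty}\le1+C\delta$, which bounds $uJ$. Thus

$$\|G\|_{1\to\infty}\le2/u+C\delta\le3/\kappa.\tag{S11}$$

Next, given $\gamma>0$, choose a polynomial $q$ with $|(t+u^2)q(t)-1|\le\gamma$ on a fixed interval containing the spectrum of $\hat{\mathcal A}^2$. Its degree and coefficients can be bounded uniformly in $u\in[\kappa,E+\Lambda]$. Multiply the first equation of (S10) on the right by $q(\hat{\mathcal A}^2)$ and take the trace. Since $g\ge0$ and $\hat{\mathcal A}$ is bounded in trace norm,

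$$m=u\big\langle(\hat{\mathcal A}^2+u^2)^{-1}\big\rangle+O(\gamma+C_\gamma\delta).$$

The convergence of the moments of $K$, with the same polynomial approximation, then gives

$$m=u\,\phi(z,u)+o_r(1),\tag{S12}$$

uniformly in $z$ and $\epsilon$.

Now decrease $\epsilon$ continuously from $E$, where (S9) holds strictly, to $\epsilon_0$. The second inequality of (S9) cannot become an equality, by (S11). Neither can the first, because at $u=\kappa$ Eq. (S12) would give $m\ge\kappa+\kappa^2-o_r(1)>u$. Therefore (S11) and (S12) hold for all $z\in\mathcal C$ and $\epsilon\in[\epsilon_0,E]$.

Let $v$ be a normalized left or right singular vector of $Y$, with singular value at most $\epsilon_0$. At $\epsilon=\epsilon_0$, the corresponding block of $g$ dominates $|v\rangle\langle v|/(2\epsilon_0)$. Hence

$$\|v\|_\infty^2\le2\epsilon_0\|g\|_{1\to\infty}\le\frac{6r^{3/4}}{\kappa D}=:\theta^2.\tag{S13}$$

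Taking $z=\lambda+\sqrt r$ proves (4). ∎

## IV. Counting the bulk eigenvalues

For Theorem 1(b) we must control the smallest singular value $\sigma$ of $Y$. We use two bounds that hold with high probability.

The first is the quantum expander estimate [18], with a universal constant:

$$\|\mathcal Xv\|_2\le C\|v\|_2\quad\text{whenever }\operatorname{Tr}v=0.\tag{S14}$$

The second is that, for all $A,B$ with trace norms at most $1$ and operator norms at most $\theta^2$,

$$\Big|\frac1r\sum_j\operatorname{Tr}(L_j^\dagger AL_jB)-\frac{\operatorname{Tr}A\operatorname{Tr}B}{D}\Big|\le\frac{Cr^{-1/8}}D.\tag{S15}$$

To prove (S15), let $k=\lfloor\theta^{-2}\rfloor$. Then $kA$ and $kB$ lie in the convex hull $\mathcal P$ of the rank-$k$ partial isometries. For two fixed partial isometries, the random sum in (S15) is a quadratic form in standard Gaussians. Its matrix has operator norm $1/(rD)$ and Hilbert–Schmidt norm $k/(\sqrt rD)$.

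By the Hanson–Wright inequality [16], its deviation from the mean is at most $Ck\big(\sqrt{k/(rD)}+1/r\big)$, except with probability $e^{-C'kD}$. Here $C'$ can be made arbitrarily large by increasing $C$. The partial isometries have a $1/8$-net in operator norm of size $e^{O(kD)}$, and the approximation errors lie in $\mathcal P/4$. The bound therefore extends to $\mathcal P\times\mathcal P$, up to a factor two. Dividing by $k^2$ gives (S15).

**Lemma 3.** *Let $\mathcal C\subset\mathcal B\setminus\mathbb R$ be compact, and let $\mathcal W\subset\mathcal N$ be the high-probability event on which (S11)–(S15) hold. For $r$ large, $z\in\mathcal C$ and $t\le D^{-3}$,*

$$\mathbb P(\mathcal W,\ \sigma\le t)\le D^6t .$$

*Proof.* We use a Wegner-type argument: a small singular value must move quickly when the $L_j$ vary.

Almost surely $\sigma$ is positive and differentiable. Choose normalized $v,p$ with $Yv=\sigma p$ and $Y^\dagger p=\sigma v$. The first-order variation is $\operatorname{Re}\langle p|\delta Y\,v\rangle$. The gradient of $\sigma$ in $L_j$ is therefore $r^{-1/2}M_j$, where

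$$M_j=pL_jv^\dagger+p^\dagger L_jv-L_j\Theta$$

and $\Theta$ is the Hermitian part of $\{v,p^\dagger\}$.

Suppose that, on $\mathcal W\cap\{\sigma\le D^{-3}\}$, all $\|M_j\|_2\le1/D$. Multiplying by $r^{-1/2}L_j^\dagger$ and summing gives

$$(\sqrt r+\Sigma)\Theta=(\mathcal X^\dagger p)v^\dagger+(\mathcal X^\dagger p)^\dagger v-r^{-1/2}\sum_jL_j^\dagger M_j .$$

We have $\|\mathcal X^\dagger p\|_2=\|\sigma v-\mathcal A^\dagger p\|_2\le C$. So (S13) implies $\|\Theta\|_2\le C(r^{-1/2}\theta+1/D)$, and

$$\frac1r\sum_j\|pL_jv^\dagger+p^\dagger L_jv\|_2^2\le\frac{Cr^{-1/4}}D .$$

Expanding the square and using (S13) and (S15), the left side is at least $\frac2D\big(1-|\operatorname{Tr}v^2|-Cr^{-1/8}\big)$. Choose the common phase of $v,p$ so that $\operatorname{Tr}v^2\ge0$. It follows that $\|v-v^\dagger\|_2^2\le Cr^{-1/8}$.

Since $\mathcal L$ preserves Hermiticity and $\operatorname{Tr}\mathcal Lv=0$,

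$$Y(v-v^\dagger)=(z-z^*)v^\dagger+\sigma(p-p^\dagger),\qquad(\sqrt r-z)\operatorname{Tr}v=\sigma\operatorname{Tr}p .$$

Together with (S14), these give $|\operatorname{Im}z|\le Cr^{-1/16}+C\sigma$. This is impossible for large $r$. Hence $|\nabla\sigma|\ge r^{-1/2}D^{-1}$ on $\mathcal W\cap\{\sigma\le D^{-3}\}$.

Now vary one real coordinate $y$ of one $L_j$. The function $\det(Y^\dagger Y-s^2)$ is a polynomial in $y$ of degree at most $4D^2$, and it is nonzero for all but finitely many $s$. Thus $\sigma(y)$ takes almost every value at most $4D^2$ times, and

$$\int1_{\{\sigma\le t\}}|\partial_y\sigma|\,dy\le4D^2t .$$

There are $2rD^2$ coordinates, each with density at most $\sqrt D$. Therefore $\mathbb E\,1_{\{\sigma\le t\}}|\nabla\sigma|\le8rD^{9/2}t$. The lower bound on the gradient completes the proof. ∎

*Proof of Theorem 1(b).* First take $\varphi\in C_c^\infty(\mathcal B\setminus\mathbb R)$, and let $\mathcal C$ be its support. Define $\Phi_\epsilon=(2\mathcal D)^{-1}\log\det(Y^\dagger Y+\epsilon^2)$. Then $\partial_\epsilon\Phi_\epsilon=m$, and Girko's formula is

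$$\frac1{\mathcal D}\sum_\alpha\varphi(\lambda_\alpha+\sqrt r)=\frac1{2\pi}\int\Phi_0\,\Delta\varphi .$$

The inequality $\log(1+t)\le\frac t{1+t}[1+\log(1+t)]$ gives

$$0\le\Phi_{\epsilon_0}-\Phi_0\le\epsilon_0\,m(\epsilon_0)\big[1+\log(1+\epsilon_0^2/\sigma^2)\big].$$

By (S11) and Lemma 3, the expectation of this difference on $\mathcal W$ is $O(\epsilon_0\log D)$, uniformly on $\mathcal C$. We may thus replace $\Phi_0$ by $\Phi_{\epsilon_0}$.

Let $u_*(z,\epsilon)$ solve $\phi(z,u_*)+\epsilon/u_*=1$. The left side is decreasing in $u_*$, with slope bounded away from zero on $[\kappa,E+\Lambda]$. Hence (S12) implies $m=u_*-\epsilon+o_r(1)$. The function

$$\Psi_\epsilon=\tfrac12\tau\log(|\mathsf a-z|^2+u_*^2)-\tfrac12(u_*-\epsilon)^2$$

satisfies $\partial_\epsilon\Psi_\epsilon=u_*-\epsilon$.

Both $\Phi_E$ and $\Psi_E$ equal $\log E+O(E^{-2})$, with constants independent of $E$; for $\Phi_E$ this uses (S14). Integrating from $\epsilon_0$ to $E$ and taking $E$ large gives $\Phi_{\epsilon_0}=\Psi_0+o_r(1)$. Since $\varrho=\Delta\Psi_0/2\pi$, the claim follows for these $\varphi$. In particular, $\varrho\ge0$.

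It remains to show that $\int_{\mathcal B}\varrho=1$. For $t>0$, the set $\mathcal B_t=\{\phi(\cdot,t)>1\}$ has compact closure in $\mathcal B$. Consider

$$\varrho_t=\frac1{4\pi}\Delta\,\tau\log(|\mathsf a-z|^2+t^2)=\frac{t^2}\pi\,\tau\big[(|\mathsf a-z|^2+t^2)^{-1}(|(\mathsf a-z)^\dagger|^2+t^2)^{-1}\big].$$

This is a probability density on $\mathbb C$. For almost every $t$, the boundary $\partial\mathcal B_t=\{u(z)=t\}$ is smooth, by Sard's theorem. There the potentials of $\varrho$ and $\varrho_t$ have equal gradients, because the bracket in (3) is stationary in $u$. The divergence theorem gives $\int_{\mathcal B_t}\varrho=\int_{\mathcal B_t}\varrho_t$.

Outside $\mathcal B_t$, the Cauchy–Schwarz inequality gives

$$\pi\varrho_t\le\tau\big[t^2(|\mathsf a-z|^2+t^2)^{-2}\big]\le\phi(z,t)\le1 .$$

For $z\notin\mathcal B$ the middle expression vanishes as $t\to0$, since $\tau|\mathsf a-z|^{-2}\le1$. Every $z\in\mathcal B$ eventually lies in $\mathcal B_t$, and $\varrho_t=O(|z|^{-4})$ at infinity. By dominated convergence, the mass of $\varrho_t$ outside $\mathcal B_t$ tends to zero.

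Thus $\int_{\mathcal B}\varrho=1$. No mass is lost, so the convergence extends to all bounded continuous $\varphi$. ∎

## V. Matrix elements of local superoperators

*Proof of Theorem 2.* Constants may now depend on $r$ and on the bounds for $\mathcal O$. For large $r$ the eigenvalues considered are nonzero, so their eigenoperators are traceless. As a function of the orientation,

$$\mathcal O_{\alpha\beta}(U)=\sum_k\operatorname{Tr}\big(\eta_\alpha^\dagger\,U^\dagger A_kU\,\eta_\beta\,U^\dagger B_kU\big).\tag{S16}$$

Unitary conjugation acts irreducibly on traceless matrices. By Schur's lemma,

$$\mathbb E_U\mathcal O_{\alpha\beta}=\frac{\operatorname{Tr}\mathcal O-\langle1|\mathcal O1\rangle/D}{D^2-1}\,\langle\eta_\alpha|\eta_\beta\rangle,$$

so $\mathbb E_UZ_{\alpha\beta}=O(1/D)$.

In Hilbert–Schmidt distance, (S16) has Lipschitz constant at most $C\|\eta_\alpha\|_\infty\|\eta_\beta\|_2$. By (4), $Z_{\alpha\beta}$ is $C\sqrt D$-Lipschitz. A real $\ell$-Lipschitz function of a Haar unitary deviates from its mean by more than $t$ with probability at most $2e^{-Dt^2/(C\ell^2)}$ [19]. This and a union bound over at most $\mathcal D^2$ pairs prove (a).

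For (b) we use the theorem of Mingo, Śniady and Speicher [20]. Take two families of deterministic matrices with convergent normalized moments, and conjugate one family by a Haar unitary. Then the joint cumulants of order at least three of unnormalized traces of words tend to zero. Moreover, for traceless $X_i$ from one family and traceless $X_i'$ from the other,

$$\operatorname{Var}\operatorname{Tr}(X_1X_1'\cdots X_lX_l')=\sum_{s=0}^{l-1}\prod_{i=1}^l\operatorname{tr}(X_iX_{i+s}^\dagger)\operatorname{tr}(X_i'X_{i+s}'^\dagger)+o(1),\tag{S17}$$

with indices taken modulo $l$.

By (4), the matrices $e_\alpha=\sqrt D\,\eta_\alpha$ have bounded operator norm. Every sequence of samples and pairs therefore has a subsequence along which all normalized moments converge. Up to a constant, $Z_{\alpha\beta}$ is a sum of traces of words in $Ue_\alpha^\dagger U^\dagger$, $Ue_\beta U^\dagger$, $A_k$ and $B_k$. The cited theorem proves (b), and the subsequence argument makes it uniform. ∎

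*The two examples.* Equation (6) is (S17) for $\operatorname{Tr}(e_\alpha^\dagger Oe_\beta O)$. The shift $s=0$ contributes $1$, and the shift $s=1$ contributes $|\operatorname{Tr}\eta_\alpha\eta_\beta|^2$.

For (7), write $\mathcal O^{\rm coh}_{\alpha\beta}=\operatorname{Tr}(U^\dagger OU[\eta_\beta,\eta_\alpha^\dagger])$. Schur orthogonality on traceless matrices gives the identity, and (4) gives the inequality.

*Traceless jump operators.* Write $L_j=L_j^\circ+t_j1$ with $t_j=\operatorname{tr}L_j$, so that $\mathbb E|t_j|^2=D^{-2}$. The dissipators of $L_j$ and $L_j^\circ$ differ by the commutator $\frac12[t_j^*L_j^\circ-t_jL_j^{\circ\dagger},\,\cdot\,]$.

For $h>0$, the Liouvillian built from $(H,L_j^\circ)$ therefore equals the one built from $(H+\delta H,L_j)$. Here $\delta H$ is Hermitian, depends only on the $L_j$, and $D\|\delta H\|_2^2$ is bounded in probability.

Given the $L_j$, the likelihood ratio of $H+\delta H$ with respect to $H$ has second moment $\exp(D\|\delta H\|_2^2)$. By the Cauchy–Schwarz inequality, high-probability statements about $\mathcal L$ carry over to the traceless ensemble. This gives Theorem 1 for it. Theorem 2 follows because that ensemble is also unitarily invariant.

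## References

[1] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, Phys. Rev. E **50**, 888 (1994).

[2] F. Ferrari, V. Savona and F. Minganti, *Chaos and thermalization in open quantum systems*, arXiv:2505.18260.

[3] R. Hamazaki, M. Nakagawa, T. Haga and M. Ueda, arXiv:2206.02984; G. Almeida, P. Ribeiro, M. Haque and L. Sá, arXiv:2504.10261.

[4] S. Chirame and F. J. Burnell, arXiv:2510.15193; Z.-K. Hong, X. Feng and Z.-C. Yang, arXiv:2609.29215.

[5] M. Rudelson and R. Vershynin, Duke Math. J. **164**, 2507 (2015); S. Dubova, K. Yang, H.-T. Yau and J. Yin, arXiv:2403.19644; G. Cipolloni and B. Landon, arXiv:2509.15189.

[6] Z. Fan and R. Ma, arXiv:2406.00961.

[7] L. Sá, P. Ribeiro and T. Prosen, arXiv:1905.02155.

[8] J. A. Mingo and R. Speicher, *Free Probability and Random Matrices* (Springer, 2017).

[9] P. Zhong, Amer. J. Math. **148**, 161 (2026); H. Bercovici, Y. Kitagawa and P. Zhong, arXiv:2209.12379.

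[10] S. Denisov, T. Laptyeva, W. Tarnowski, D. Chruściński and K. Życzkowski, arXiv:1811.12282.

[11] M. Hontarenko, W. Tarnowski, S. Denisov and K. Życzkowski, arXiv:2610.19261.

[12] L. Foini and J. Kurchan, arXiv:1906.01522.

[13] S. Singha Roy, S. Bandyopadhyay, R. Costa de Almeida and P. Hauke, arXiv:2309.00049.

[14] V. L. Girko, Theory Probab. Appl. **29**, 694 (1985); L. Erdős, B. Schlein and H.-T. Yau, Commun. Math. Phys. **287**, 641 (2009).

[15] R. Bauerschmidt, J. Huang and H.-T. Yau, Commun. Math. Phys. **369**, 523 (2019).

[16] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).

[17] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, Lecture Notes in Math. **1206**, 167 (1986).

[18] G. Pisier, J. Eur. Math. Soc. **16**, 1183 (2014); C. Lancien and D. Pérez-García, arXiv:1906.11682.

[19] E. Meckes and M. Meckes, Electron. Commun. Probab. **18**, no. 78 (2013).

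[20] J. A. Mingo, P. Śniady and R. Speicher, Adv. Math. **209**, 212 (2007).
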